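\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}[1]{\|M\|_{\operatorname{Op}(#1)}}
\newcommand{\Gr}[1]{\|M\|_{\operatorname{Grad}(#1)}}

\begin{document}

\title[Regularity constants of the maximal function]{Regularity constants of the uncentered Hardy-Littlewood maximal function for arbitrary norms and Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aldaz, Colzani and P\'erez L\'azaro expressed the best bound for the modulus of continuity of the uncentered maximal function as a minimax, which they evaluated for three norms. We show that among all norms on $\R^d$, cubes give the largest value, in each dimension and for each modulus, while euclidean balls asymptotically give the smallest. For $\ell_p$ balls we find the limit as $d\to\infty$ for every $p$. When $1<p<2$ this proves the conjectured H\"older bound $2^{-\alpha/q}$ and its asymptotic sharpness, although the formula conjectured in fixed dimension turns out to be false. We also extend the euclidean bound from Lipschitz to Sobolev functions. For $p>d\ge2$, the best constant in $\|DMf\|_p\le c\|Df\|_p$ agrees with the best H\"older constant of exponent $1-d/p$, up to a factor $(Cd^3)^{1/p}$. It is less than $1$ if $p\ge d+C\log d$, whereas it is at least $1$ if $p\le d$.
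\end{abstract}

\maketitle

\section{Introduction.}

Several best constants for the Hardy-Littlewood maximal operator are known on the line, cf. \cite{GM}, \cite{Me}, \cite{Ma}. In higher dimensions most of the effort has gone into finding how constants depend on the dimension and on the shape of the balls; see \cite{StSt}, and for recent work, \cite{SpSt} and \cite{CW}. This paper deals with the same problem for the constants that measure the regularity of the uncentered maximal function $Mf$.

Kinnunen \cite{Ki} showed that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, and that it does not increase H\"older constants. Aldaz, Colzani and P\'erez L\'azaro \cite{ACP} found the optimal bound for the modulus of continuity of $Mf$, in the form of a supremum over directions of an infimum over balls. They solved this extremal problem for the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms. The best H\"older constant of exponent $\alpha$ tends to $2^{-\alpha/2}$ for euclidean balls, and to $1$ for cubes and cross-polytopes. For other norms they obtained the Lipschitz bound $d/(d+1)$. They stated a conjecture for $\ell_p$ balls with $1<p<2$, and asked whether $M$ also reduces the $L^p$ norm of the derivative for large finite $p$. When $d=1$ the last question has been settled by Liao, Madrid and Palsson \cite{LMP}: the best constant in $L^p$ equals the best H\"older constant of exponent $1-1/p$. Their proof follows the motion of the endpoints of optimal intervals. We know of no earlier answer to these questions for $d\ge2$.

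Our results are as follows. Section 2 treats arbitrary norms. For every dimension and every modulus, the cube gives the worst bound, and the bodies that tie with it are exactly the order intervals (cf. Theorem \ref{upper}). This replaces $d/(d+1)$ by the sharp constant. It also explains why cubes and cross-polytopes have the same constants, a fact found by computation in \cite{ACP}. In the opposite direction, no sequence of norms does asymptotically better than the euclidean one (cf. Theorem \ref{lower}).

In Section 3 we compute the limit as $d\to\infty$ for all $\ell_p$ balls (cf. Theorem \ref{pballs}). The case $1<p<2$ gives all the inequalities and limits conjectured in \cite{ACP}. The remaining part of that conjecture, an exact formula in each dimension, fails for every such $p$ and every $d\ge2$ (cf. Example \ref{counter}).

Section 4 concerns the best constant in $\|DMf\|_p\le c\|Df\|_p$. For every norm it tends to the best Lipschitz constant as $p\to\infty$ (cf. Theorem \ref{gradall}), which answers Question 2 of \cite{ACP}. For euclidean balls we determine it for all $p>1$, up to a factor $\frac p{p-1}(Cd^3)^{1/p}$ (cf. Theorem \ref{grad2}). In particular, if $d\to\infty$ and $d/p$ stays bounded, it equals
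$$
2^{-\frac12\left(1-\frac dp\right)}+o(1).
$$
Thus the constant $2^{-1/2}$ of \cite{ACP} is the endpoint of a scale, and $M$ starts to reduce the norm of the derivative at $p=d+O(\log d)$. We do not obtain the exact constant for fixed $d\ge2$ and $p<\infty$.

\section{Definitions and extremal bounds over all norms.}

\begin{definition}
Let $\|\cdot\|$ be a norm on $\R^d$, with closed unit ball $K$ and dual norm $\|\cdot\|_*$. We write $B(c,R)=c+RK$, and let $U$ be a random vector uniformly distributed on $K$. The uncentered maximal function of $f$ is
$$
Mf(x):=\sup_{B(c,R)\ni x}\E|f(c+RU)|.
$$
Requiring $c=x$ gives the centered maximal function $M^cf$.
\end{definition}

\begin{definition}
A modulus of continuity is a continuous, nondecreasing, subadditive function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Set $\omega(f,t):=\sup_{\|x-y\|\le t}|f(x)-f(y)|$. We denote by $\Op{\omega}$ the least $A$ such that $\omega(Mf,\cdot)\le A\omega$ whenever $\omega(f,\cdot)\le\omega$ and $Mf\not\equiv\infty$. If $\omega(t)=t^\alpha$, $0<\alpha\le1$, we write $\Op{\alpha}$. Finally, for $t>0$,
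$$
\Phi_K(\omega,t):=\sup_{\|v\|=1}\ \inf_{B(c,R)\ni v}\E\,\omega(t\|c+RU\|).
$$
\end{definition}

Our starting point is Theorem 2.7 and Corollary 2.14 of \cite{ACP}.

\begin{theorem}\label{acp} {\bf (Aldaz, Colzani and P\'erez L\'azaro)}.
If $\omega(f,\cdot)\le\omega$ and $Mf\not\equiv\infty$, then $\omega(Mf,t)\le\Phi_K(\omega,t)$, and this bound is best possible. Hence $\Op{\omega}=\sup_{t>0}\Phi_K(\omega,t)/\omega(t)$. The infimum defining $\Phi_K$ can be restricted to $R\le1$.
\end{theorem}

The reason for the last assertion will be used again. If $f(y)\ge0$ is a nonincreasing function of $\|y\|$, no ball of radius larger than $\|x\|$ gives a larger average than $B(0,\|x\|)$. So for $x\ne0$, only radii $R\le\|x\|$ are needed to compute $Mf(x)$.

We call $K$ an {\em order interval} if $K=(v-\mathcal C)\cap(\mathcal C-v)$ for some unit vector $v$ and some closed convex cone $\mathcal C$. The cube $Q=[-1,1]^d$ is one, with $v=(1,\dots,1)$ and $\mathcal C=[0,\infty)^d$. So is the cross-polytope, with $v=e_1$ and $\mathcal C=\{x_1\ge\sum_{i\ge2}|x_i|\}$. A third example is the unit ball of the operator norm on real symmetric matrices. For $0\le s\le1$, consider the distribution function
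$$
F_s(r):=\left(\frac{\min\{2r,r+s\}}{1+s}\right)^d,\qquad 0\le r\le1.
$$

\begin{theorem}\label{upper}
For every norm on $\R^d$, every modulus $\omega$ and every $t>0$,
\begin{equation}\label{upperineq}
\Phi_K(\omega,t)\le\min_{0\le s\le1}\int_0^1\omega(tr)\,dF_s(r)=\Phi_Q(\omega,t).
\end{equation}
If $K$ is an order interval, equality holds for all $\omega$ and $t$. Conversely, if it holds for one strictly increasing $\omega$ and one $t$, then $K$ is an order interval.
\end{theorem}

Hence the upper bounds computed for cubes in \cite{ACP} are valid for all norms. For instance, by Corollary 3.2 of that paper,
$$
\Op{1}\le\frac d{d+1}-\frac1{d+1}\max_{0<s<1}\left\{s-\frac{2^ds^{d+1}}{(1+s)^d}\right\}.
$$
This is about $0.574$ if $d=2$ and $0.662$ if $d=3$, in place of $2/3$ and $3/4$.

\begin{proof}
Fix a unit vector $v$ and $s\in[0,1]$. Put $R=(1+s)/2$ and $B=B((1-R)v,R)\subset K$. By the triangle inequality, $rK\subset B$ if $r\le s$, and
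\begin{equation}\label{inclusion}
B\left(\frac{r-s}2\,v,\frac{r+s}2\right)\subset B\cap rK\qquad\text{if }s\le r\le1.
\end{equation}
So the distribution function $G(r)=|B\cap rK|/|B|$ of $\|(1-R)v+RU\|$ satisfies $G\ge F_s$. This proves the inequality in (\ref{upperineq}).

Suppose that $K=(v-\mathcal C)\cap(\mathcal C-v)$. Let $v\in B(c,R)$ with $R\le1$, and set $s=2R-1$. If $x\in B(c,R)$, then $x-c+Rv$ and $c+Rv-v$ belong to $\mathcal C$, and so does their sum $x+sv$. Therefore
$$
B(c,R)\cap rK\subset(rv-\mathcal C)\cap(\mathcal C-sv).
$$
The last set is a ball of radius $(r+s)/2$ if $r+s>0$, and is null otherwise. Since also $B(c,R)\cap rK\subset rK$, the distribution function of $\|c+RU\|$ is at most $F_s$ on $[0,1]$ when $s\ge0$. When $s<0$ it is at most $F_0$, because $(r+s)/(1+s)\le r$. This gives the reverse inequality for order intervals, and in particular for $Q$.

Finally, assume equality for a strictly increasing $\omega$ and some $t$, and let $s$ attain the minimum. Then $s<1$, as $F_{1/2}>F_1$ on $(0,1)$. With $R=(1+s)/2$, choose a unit vector $v$ maximizing $\E\,\omega(t\|(1-R)v+RU\|)$. This maximum is at least $\Phi_K(\omega,t)=\int\omega(tr)\,dF_s(r)$. Since $G\ge F_s$ and both are continuous, integration by parts yields $G=F_s$. Fix $r\in(s,1)$. The two convex bodies in (\ref{inclusion}) have the same volume, so they coincide.

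Let $\mathcal C$ be the closed cone generated by $v-K$, and let $K':=(v-\mathcal C)\cap(\mathcal C-v)\supset K$. If $\|x\|=1$, the point $\frac{r-s}2v+\frac{r+s}2x$ lies on the boundary of $rK$ or on that of $B$. That is, one of the proper convex combinations
$$
\frac{r-s}{2r}\,v+\frac{r+s}{2r}\,x,\qquad \frac{1-r}{1+s}\,(-v)+\frac{r+s}{1+s}\,x
$$
has norm one. A norming functional $\ell$ for it satisfies $\ell(x)=\ell(\pm v)=1$, with the corresponding sign. Then $\ell\le1$ on $\pm(v-\mathcal C)\supset K'$, so $x$ is not interior to $K'$. Thus $\partial K\subset\partial K'$, and $K=K'$.
\end{proof}

Lower bounds require control of all the balls that contain a given unit vector. The next lemma reduces this to a one parameter family, at the price of changing the vector.

\begin{lemma}\label{separation}
Let $\mathcal G\subset\R^d\times(0,\infty)$ be open, convex and invariant under $(c,R)\mapsto(-c,R)$, with $(0,R)\in\mathcal G$ for all small $R>0$. Suppose that $v\in K$ and $((1-\rho)v,\rho)\notin\mathcal G$ for all $\rho\in[0,1]$. Then some unit vector $w$ lies in no ball $B(c,R)$ with $(c,R)\in\mathcal G$.
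\end{lemma}

\begin{proof}
By separation there are $\eta\in\R^d$ and $b,\gamma\in\R$ such that $\langle\eta,c\rangle+bR$ is less than $\gamma$ on $\mathcal G$, and at least $\gamma$ on the segment from $(v,0)$ to $(0,1)$. Thus $\|\eta\|_*\ge\gamma$ and $b\ge\gamma$, while $\gamma\ge0$ because $(0,0)\in\overline{\mathcal G}$. By symmetry, on $\mathcal G$ we have
$$
|\langle\eta,c\rangle|<(1-R)\gamma,
$$
and in particular $R<1$. Choose a unit vector $w$ with $\langle\eta,w\rangle=\|\eta\|_*$. If $w\in B(c,R)$ and $R<1$, then $\langle\eta,c\rangle\ge(1-R)\|\eta\|_*\ge(1-R)\gamma$, so $(c,R)\notin\mathcal G$.
\end{proof}

After Theorem 2.7 of \cite{ACP} it is left open whether balls contained in $K$ suffice for general norms. They do suffice to compute the Lipschitz constant.

\begin{corollary}\label{tangent}
For every norm,
$$
\Op{1}=\max_{\|v\|=1}\ \min_{0\le\rho\le1}\E\|(1-\rho)v+\rho U\|.
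$$
\end{corollary}

\begin{proof}
The inequality $\le$ follows from Theorem \ref{acp}. For a unit vector $v$, convexity and the symmetry of $U$ give
\begin{equation}\label{third}
\E\|(1-\rho)v+\rho U\|\ge\max\{1-\rho,\rho\,\E\|U\|\}\ge\max\{1-\rho,\rho/2\}\ge1/3.
\end{equation}
Let $\lambda>0$ be the minimum over $\rho$ of the left hand side. Lemma \ref{separation}, applied to $\mathcal G=\{(c,R):R>0,\ \E\|c+RU\|<\lambda\}$, shows that $\Op{1}\ge\lambda$.
\end{proof}

\begin{theorem}\label{lower}
Let $d\ge27$ and $r_d:=2^{-1/2}-2\sqrt{(\log d)/d}>0$. For every norm on $\R^d$, every modulus $\omega$ and every $t>0$,
$$
\Phi_K(\omega,t)\ge\left(1-\frac{10}d\right)\omega(r_dt).
$$
Consequently, the infimum of $\Op{\alpha}$ over all norms on $\R^d$ tends to $2^{-\alpha/2}$ as $d\to\infty$.
\end{theorem}

The first step below is a version of a theorem of Arias-de-Reyna, Ball and Villa \cite{ABV}, according to which two random points of $K$ are rarely much closer than $\sqrt2$. We derive it by rearrangement, following Gluskin and Milman \cite{GlMi}.

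\begin{proof}
Let $V$ be an independent copy of $U$, and let $\varepsilon=\sqrt{3(\log d)/d}$. We claim that for $0\le\rho\le1$,
\begin{equation}\label{riesz}
P\left(\|(1-\rho)V+\rho U\|\le2^{-1/2}(1-\varepsilon)\right)\le5d\,e^{-d\varepsilon^2}=5d^{-2}.
\end{equation}
Riesz's rearrangement inequality says that $\iint\chi_{A_1}(x)\chi_{A_2}(y)\chi_{A_3}(x+y)\,dx\,dy$ does not decrease when each $A_i$ is replaced by the centered euclidean ball of the same volume. Here the three sets are dilates of $K$, so we may assume that the norm is euclidean (for $\rho=0,1$ the probability does not depend on the norm).

Let $W$ be a centered Gaussian vector with covariance $I/d$. Since $\chi_K(u)\le e^{d(1-|u|^2)/2}$, the density of $U$ is at most $\Gamma(1+d/2)(2e/d)^{d/2}$ times that of $W$. By Stirling's formula this factor is at most $\sqrt{5d}$. As $(1-\rho)^2+\rho^2\ge1/2$, the probability in (\ref{riesz}) is at most $5d\,P(|W|\le1-\varepsilon)$. Chernoff's bound $P(|W|\le a)\le(ae^{(1-a^2)/2})^d$, $0<a<1$, and the inequality $\log(1-\varepsilon)\le-\varepsilon-\varepsilon^2/2$ now give (\ref{riesz}).

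The function $\rho\mapsto\|(1-\rho)V+\rho U\|$ is $2$-Lipschitz, and $r_d+1/d\le2^{-1/2}(1-\varepsilon)$. Applying (\ref{riesz}) with $\rho=j/d$, $0\le j\le d$, we see that the minimum of this function is at most $r_d$ with probability at most $10/d$. By Fubini's Theorem there is a $v\in K$ such that
$$
P(\|(1-\rho)v+\rho U\|\le r_d)\le10/d\qquad\text{for all }\rho\in[0,1].
$$
Now set
$$
\mathcal G:=\left\{(c,R):R>0,\ |B(c,R)\cap r_dK|^{1/d}>(10/d)^{1/d}|K|^{1/d}R\right\}.
$$
By the Brunn-Minkowski inequality, $|B(c,R)\cap r_dK|^{1/d}$ is concave in $(c,R)$ where it is positive. So $\mathcal G$ is convex, and it satisfies all the hypotheses of Lemma \ref{separation}. We obtain a unit vector $w$ such that $P(\|c+RU\|\le r_d)\le10/d$ whenever $w\in B(c,R)$. This proves the inequality. The last assertion follows because $\Op{\alpha}\le2^{-\alpha/2}$ for euclidean balls, by Theorem 3.14 of \cite{ACP}.
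\end{proof}

\section{Bounds for all the $\ell_p$ norms.}

In this section $1\le p<\infty$, $q$ is the conjugate exponent, $\|\cdot\|$ is the $\ell_p$ norm and $K=\mathbb B_p^d$ is its unit ball. Let $\xi$ be a real random variable with density proportional to $e^{-|x|^p/p}$, so $\E|\xi|^p=1$. Define
$$
\kappa_p:=2^{-1/q}\quad\text{if }p\le2,\qquad
\kappa_p:=\min_{0\le\rho\le1}\left(\E|1-\rho+\rho\xi|^p\right)^{1/p}\quad\text{if }p\ge2.
$$
Both expressions equal $2^{-1/2}$ at $p=2$.

\begin{theorem}\label{pballs}
For every modulus $\omega$ and every $t>0$, we have $\Phi_K(\omega,t)\to\omega(\kappa_pt)$ as $d\to\infty$. Moreover,
$$
\sup_{t>0}\frac{\omega(\kappa_pt)}{\omega(t)}\le\liminf_{d\to\infty}\Op{\omega}\le\limsup_{d\to\infty}\Op{\omega}\le\inf_{r>1}\sup_{t>0}\frac{\omega(\kappa_prt)}{\omega(t)}.
$$
If $\omega$ is concave, then $\Phi_K(\omega,t)\le\omega(\kappa_pt)$ in every dimension. In particular, $\Op{\alpha}\le\kappa_p^\alpha$ for all $d$, and $\lim_{d\to\infty}\Op{\alpha}=\kappa_p^\alpha$.
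\end{theorem}

The proof shows that $e_1$ is asymptotically maximizing when $p\le2$, and the diagonal direction when $p\ge2$. We use the standard comparison of $U$ with a vector of independent coordinates, cf. \cite{SZ}.

\begin{proof}
Let $Z=d^{-1/p}(\xi_1,\dots,\xi_d)$, where the $\xi_i$ are independent copies of $\xi$. Its density is proportional to $\int_{\|x\|}^\infty s^{p-1}\exp(-\frac dps^p)\,ds$. Hence we may write $Z=SU$, where $S>0$ is independent of $U$ and $\frac dpS^p$ has the Gamma distribution of shape $1+d/p$. Thus $S\to1$ in probability as $d\to\infty$. Also $\E S^{-p}=1$, so $\E S\ge1$. Put $m(c,R):=(\E\|c+RZ\|^p)^{1/p}$. The function $s\mapsto\E\|c+sRU\|^p$ is even and convex, so by Jensen's inequality
\begin{equation}\label{jensen}
\E\|c+RU\|^p\le m(c,R)^p.
\end{equation}

Let $\|c\|\le2$ and $R\le1$. From independence and $\big||a+b|^p-|a|^p\big|\le C_p(|a|^{p-1}|b|+|b|^p)$ we get
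$$
\operatorname{Var}\|c+RZ\|^p\le C_p\sum_{i=1}^d\left(|c_i|^{2p-2}d^{-2/p}+d^{-2}\right)\le C_p\left(d^{-2/p}+d^{-1}\right),
$$
since $\sum|c_i|^{2p-2}\le\max\{1,d^{2/p-1}\}\,2^{2p-2}$. As $\|Z-U\|\le|S-1|$, it follows that
\begin{equation}\label{conc}
\|c+RU\|-m(c,R)\to0\quad\text{in probability, uniformly in such }c,R.
\end{equation}

We claim that there is a $\rho\in[0,1]$ such that
\begin{equation}\label{mupper}
m((1-\rho)v,\rho)\le\kappa_p\qquad\text{for all unit vectors }v,
\end{equation}
and a unit vector $w$ such that
\begin{equation}\label{mlower}
m(c,R)^p\ge\kappa_p^p-1/d\qquad\text{whenever }w\in B(c,R),\ R\le1.
\end{equation}

Suppose $p\le2$. Then $|a+b|^p+|a-b|^p\le2(a^2+b^2)^{p/2}\le2(|a|^p+|b|^p)$. Since $\xi$ is symmetric, $m(v/2,1/2)^p\le2^{1-p}=\kappa_p^p$. For (\ref{mlower}) take $w=e_1$, so $c_1\ge1-R$. By symmetry and convexity, $\E|c_i+RZ_i|^p\ge\max\{|c_i|^p,R^p/d\}$. Hence
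$$
m(c,R)^p\ge(1-R)^p+R^p(d-1)/d\ge2^{1-p}-1/d.
$$

Suppose $p\ge2$. As in Hanner's inequality \cite{Ha}, the function $s\mapsto|s^{1/p}+b|^p+|s^{1/p}-b|^p$ is concave on $[0,\infty)$. Indeed, with $z=|b|s^{-1/p}$ its derivative is $(1+z)^{p-1}+(1-z)|1-z|^{p-2}$, which is nondecreasing in $z\ge0$. The numbers $d|v_i|^p$ have mean $1$, so
$$
m((1-\rho)v,\rho)^p=\frac1d\sum_{i=1}^d\E\left|(1-\rho)d^{1/p}|v_i|+\rho\xi\right|^p\le\E|1-\rho+\rho\xi|^p.
$$
Minimizing in $\rho$ gives (\ref{mupper}). Next take $w=d^{-1/p}(1,\dots,1)$. If $\|w-c\|\le R\le1$, the numbers $d^{1/p}c_i$ have mean at least $1-R$. Since $a\mapsto\E|a+R\xi|^p$ is even and convex, $m(c,R)^p\ge\E|1-R+R\xi|^p\ge\kappa_p^p$. The claim is proved.

Let $0<\varepsilon<\kappa_p$. By (\ref{conc}), (\ref{mupper}), (\ref{mlower}) and the bound $\|(1-\rho)v+\rho U\|\le1$, there is a $d_0(p,\varepsilon)$ such that for $d\ge d_0$ and all $t>0$,
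$$
(1-\varepsilon)\,\omega((\kappa_p-\varepsilon)t)\le\Phi_K(\omega,t)\le\omega((\kappa_p+\varepsilon)t)+\varepsilon\,\omega(t).
$$
The assertions about limits follow from this and Theorem \ref{acp}. If $\omega$ is concave, Jensen's inequality, (\ref{jensen}) and (\ref{mupper}) give $\E\,\omega(t\|(1-\rho)v+\rho U\|)\le\omega(\kappa_pt)$ for every unit vector $v$.
\end{proof}

\begin{remark}
For $p=4$ the minimum is attained at $\rho=1/2$, and
$$
\kappa_4=\left(\frac18+\frac{3\,\Gamma(3/4)}{4\,\Gamma(1/4)}\right)^{1/4}\approx0.784.
$$
For $p\ge2$ the density of $\xi$ exceeds $1/5$ on $[0,1]$, so $1\ge\kappa_p\ge(1-\varepsilon)(\varepsilon/5)^{1/p}$ for all $\varepsilon\in(0,1)$. Thus $\kappa_p\to1$ as $p\to\infty$, in agreement with the value for cubes.
\end{remark}

The conjecture in \cite{ACP} also asserts that for $1<p<2$ and every modulus,
\begin{equation}\label{conj}
\Op{\omega}=\sup_{t>0}\inf_{0\le\rho\le1}\frac{\E\,\omega(t\|(1-\rho)e_1+\rho U\|)}{\omega(t)}.
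\end{equation}
By Lemma 3.12 there, this would follow if $e_1$ were a maximizing vector, which is their Question 1. The answer is negative, because the unit sphere has infinite curvature at $e_1$.

\begin{example}\label{counter}
{\em Let $1<p<2$ and $d\ge2$. If $T$ is large enough, (\ref{conj}) fails for the modulus $\omega(r)=\max\{\min\{r,1\},r/T\}$.}

\vskip .2cm

{\em Proof:} Let $T\ge4$, $\psi(x)=(1-\|x\|)^+$ and $v=d^{-1/p}(1,\dots,1)$. Constants $C$ depend only on $p$ and $d$. Since $r/T\le\omega(r)\le r$, we have $\omega(ty)/\omega(t)\le\min\{Ty,1\}$ for $t>0$ and $0\le y\le1$. So the right hand side of (\ref{conj}) is at most
$$
1-\sup_{0\le\rho\le1}\E\,\psi\big(T(1-\rho)e_1+T\rho U\big).
$$
On the other hand $\omega(Ty)/\omega(T)\ge\min\{Ty,1\}$ for all $y\ge0$, so $\Op{\omega}\ge1-M\psi(Tv)$. It is therefore enough to show that the last supremum exceeds $M\psi(Tv)$.

For a unit vector $w$ and $0<\varepsilon<T+1$, let
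$$
B_w(\varepsilon):=B\left(\frac{T-1+\varepsilon}2\,w,\frac{T+1-\varepsilon}2\right),
$$
a ball with diameter $[(\varepsilon-1)w,Tw]$. Let $L_w(\varepsilon)$ be the fraction of $\int\psi$ that lies outside it. We divide all averages of $\psi$ by $|B(0,(T+1)/2)|^{-1}\int\psi$. The normalized average over $B_w(\varepsilon)$ is then
$$
A_w(\varepsilon)=\left(1-\frac\varepsilon{T+1}\right)^{-d}(1-L_w(\varepsilon)).
$$

Consider first the balls $B(c,R)\ni Tv$. If $R\ge(T+1)/2$, the normalized average is at most $1$. For smaller $R$, the function $c\mapsto\int_{B(c,R)}\psi$ is even, invariant under permutations of the coordinates, and log-concave, being a convolution of log-concave functions. Averaging $c$ over permutations gives an admissible center $\tau v$, so $\tau\ge T-R>0$. Hence the best center is $(T-R)v$, and only the balls $B_v(\varepsilon)$ matter.

Let $\ell$ be the norming functional of $v$. Then $B_v(\varepsilon)\subset\{\ell\ge\varepsilon-1\}$, so $A_v(\varepsilon)=0$ for $\varepsilon\ge2$, and $L_v(\varepsilon)\ge1/2$ for $\varepsilon\ge1$. Since $\partial K$ is $C^2$ near $-v$, the body $K$ contains a euclidean ball passing through $-v$. So for $\varepsilon\le1$ the cap $(1-\varepsilon/2)K\cap\{\ell<\varepsilon-1\}$ has volume at least $\varepsilon^{(d+1)/2}/C$, and $\psi\ge\varepsilon/2$ on it. Thus $L_v(\varepsilon)\ge\varepsilon^a/C$ on $(0,2]$, where $a=2+(d-1)/2$, and
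\begin{equation}\label{diag}
\log A_v(\varepsilon)\le C\varepsilon/T-\varepsilon^a/C\le CT^{-a/(a-1)}.
\end{equation}

Next, for $\varepsilon\le1$ we have $B_{e_1}(\varepsilon)\supset B((1+\varepsilon)e_1,2)$. If $x=(-z,x')\in K$ lies outside the latter ball, then $\psi(x)\le\varepsilon$ by the triangle inequality, and
$$
2^p-(1+\varepsilon+z)^p<\|x'\|^p\le1-|z|^p.
$$
So $g(z):=(1+z)^p-|z|^p$ satisfies $g(z)\ge g(1)-C\varepsilon$. As $g'$ is continuous and positive on $[-1,1]$, we get $1-z\le C\varepsilon$, and then $\|x'\|^p\le C\varepsilon$. Hence $L_{e_1}(\varepsilon)\le C\varepsilon^b$, where $b=2+(d-1)/p$. Taking for $\varepsilon$ a small multiple of $T^{-1/(b-1)}$, we obtain
\begin{equation}\label{axis}
\log A_{e_1}(\varepsilon)\ge\varepsilon/T-C\varepsilon^b\ge T^{-b/(b-1)}/C.
\end{equation}
Since $b>a$, the bound in (\ref{axis}) exceeds the one in (\ref{diag}) for large $T$.
\qed
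\end{example}

\section{Bounds for the derivative in $L^p$.}

From now on $p\in(1,\infty)$ is a Lebesgue exponent, $p'=p/(p-1)$, and $C$ denotes absolute constants.

\begin{definition}
Given a norm on $\R^d$, let $\Gr{p}$ be the least $c$ such that $\|DMf\|_p\le c\|Df\|_p$ for all $f\in W^{1,p}(\R^d)$. Here $\|Df\|_p$ is the $L^p$ norm of the function $\|Df\|_*$.
\end{definition}

It is enough to prove upper bounds for $0\le f\in C_c^1(\R^d)$. Indeed, if such functions $f_n$ converge to $|f|$ in $W^{1,p}$, then $Mf_n\to Mf$ in $L^p$, so $\|DMf\|_p\le\liminf\|DMf_n\|_p$. For these functions the maximal function is Lipschitz, hence differentiable almost everywhere.

\begin{remark}
If $\mathcal M$ is $M$ or $M^c$, and it has weak type $(1,1)$ constant $A$, then
\begin{equation}\label{marc}
\|\mathcal Mh\|_r\le\frac r{r-1}A^{1/r}\|h\|_r,\qquad1<r<\infty.
\end{equation}
To see this, integrate $|\{\mathcal Mh>\lambda\}|\le\frac A{(1-\tau)\lambda}\int(|h|-\tau\lambda)^+$ against $r\lambda^{r-1}d\lambda$, with $\tau=1-1/r$. For $M$ and any norm, $A\le3^d$ by Vitali's covering lemma. For $M^c$ and euclidean balls, $A\le Cd$ by \cite{StSt}.
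\end{remark}

For euclidean balls, the identities behind the next lemma are due to Luiro, cf. Lemma 2.2 of \cite{Lu}. What matters here is the free parameter $\rho$, which links them with Corollary \ref{tangent}.

\begin{lemma}\label{pointwise}
Let $0\le f\in C_c^1(\R^d)$ and $g=\|Df\|_*$. If $Mf$ is differentiable at $x$ and $DMf(x)\ne0$, there are $R>0$ and a unit vector $v$ such that for all $\rho\in[0,1]$,
$$
\|DMf(x)\|_*\le\E\big[g(x+R(U-v))\,\|(1-\rho)v+\rho U\|\big].
$$
\end{lemma}

\begin{proof}
The function $\E f(x+R(U-v))$ is continuous on $[0,\infty)\times K$ and tends uniformly to $0$ as $R\to\infty$. So it attains its supremum $Mf(x)$ at some $(R,v)$. Put $c=x-Rv$ and $\eta=DMf(x)$. The function
$$
(c',R',v')\mapsto Mf(c'+R'v')-\E f(c'+R'U)
$$
is nonnegative on $\R^d\times\R\times K$, and vanishes at $(c,R,v)$. Differentiating in $c'$ and $R'$ gives
$$
\eta=\E\,Df(c+RU),\qquad\langle\eta,v\rangle=\E\langle Df(c+RU),U\rangle.
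$$
If $R=0$, every $v\in K$ is a maximizer, and the second identity forces $\eta=0$. So $R>0$. Varying $v'$ we find that $\langle\eta,v'-v\rangle\ge0$ on $K$. Hence $\langle\eta,v\rangle=-\|\eta\|_*$ and $\|v\|=1$. A convex combination of the two identities now yields
$$
\|\eta\|_*=-\E\langle Df(c+RU),(1-\rho)v+\rho U\rangle,
$$
and the result follows.
\end{proof}

\begin{theorem}\label{gradall}
For every norm on $\R^d$ and every $p>2$,
$$
\Gr{p}\le(36\cdot3^d)^{1/p}\,\Op{1}.
$$
Furthermore, $\lim_{p\to\infty}\Gr{p}=\Op{1}<1$.
\end{theorem}

\begin{proof}
Write $\kappa=\Op{1}$. By Corollary \ref{tangent}, in Lemma \ref{pointwise} we can choose $\rho$ so that $Y=(1-\rho)v+\rho U$ satisfies $\E\|Y\|\le\kappa$. As $\|Y\|\le1$, H\"older's inequality gives
$$
\|DMf(x)\|_*\le\kappa^{1-2/p}\big(M(g^{p/2})(x)\big)^{2/p}.
$$
The inequality follows from (\ref{marc}) with $r=2$, since $\kappa\ge1/3$ by (\ref{third}).

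Let $\psi(x)=(1-\|x\|)^+$. If $\|v\|=1$, only balls of radius at most $1/3$ are needed for $M\psi(v/3)$, and they lie in $K$. So $M\psi(0)-M\psi(v/3)=\frac13\inf_{B(c,R)\ni v}\E\|c+RU\|$, and $\|DM\psi\|_\infty\ge\kappa$. Since $\|D\psi\|_p\to1$ and $\liminf_{p\to\infty}\|DM\psi\|_p\ge\|DM\psi\|_\infty$, the limit equals $\kappa$. It is less than $1$ by Theorem \ref{upper}.
\end{proof}

In the rest of the paper the norm is the euclidean one, written $|\cdot|$, and $d\ge2$. For a unit vector $v$ let $Y_\rho:=(1-\rho)v+\rho U$; the distribution of $|Y_\rho|$ does not depend on $v$.

\begin{definition}
For $\beta>-d$ set $\mu(\beta):=\E|Y_{1/2}|^\beta$. In polar coordinates the ball with diameter $[0,v]$ is $\{r\vartheta:0\le r\le\langle\vartheta,v\rangle\}$, so
\begin{equation}\label{mu}
\mu(\beta)=\frac{2^{d-1}d}{\beta+d}\cdot\frac{\Gamma(d/2)\,\Gamma((\beta+d+1)/2)}{\sqrt\pi\,\Gamma(d+\beta/2)}.
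\end{equation}
Define $\lambda_d(\alpha):=\mu(\alpha)$ if $-d<\alpha\le0$, and $\lambda_d(\alpha):=\Op{\alpha}$ if $0<\alpha\le1$. In the second case, Theorem 3.14 of \cite{ACP} states that
\begin{equation}\label{acp2}
\lambda_d(\alpha)=\min_{1/2\le\rho\le1}\E|Y_\rho|^\alpha\le2^{-\alpha/2}.
\end{equation}
\end{definition}

\begin{theorem}\label{grad2}
Let $d\ge2$, $1<p<\infty$ and $\alpha=1-d/p$. For euclidean balls,
\begin{equation}\label{twosided}
\lambda_d(\alpha)\le\Gr{p}\le\frac p{p-1}\,(Cd^3)^{1/p}\,\lambda_d(\alpha).
\end{equation}
\end{theorem}

As $p\to\infty$, both sides tend to the sharp Lipschitz constant in dimension $d$. The exponential factor of Theorem \ref{gradall} is avoided by comparing with the centered operator. This is possible because the weight in Lemma \ref{pointwise} is small on the part of the optimal ball that is far from $x$. The lower bound comes from truncated powers of $|x|$, in the spirit of \cite{GM}.

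\begin{proof}
We begin with the upper bound. Let $s=\max\{1,pd/(d+1)\}$ and $\beta=1-d/s$. Then
$$
\frac1s\le\frac{1+1/d}p,\qquad\alpha-\frac1p\le\beta<\alpha,\qquad\beta+d\ge1,
$$
and $(p/(p-s))^{1/s}\le p'(d+1)^{1/s}$. Fix $\rho\in[1/2,1]$. Since $\beta+d/s=1$, Lemma \ref{pointwise} and H\"older's inequality give
$$
|DMf(x)|\le\left(\E|Y_\rho|^\beta\right)^{1-1/s}\left(\E\big[g^s(x+R(U-v))\,|Y_\rho|^{\beta+d}\big]\right)^{1/s}.
$$
Now
$$
|Y_\rho|^2=1-\rho+\rho|U|^2-\rho(1-\rho)|U-v|^2\le1-\rho(1-\rho)|U-v|^2.
$$
So $|Y_\rho|^{\beta+d}\le k(|U-v|)$, where $k(\tau)=(1-\rho(1-\rho)\tau^2)^{(\beta+d)/2}$ on $[0,2]$ and $k=0$ on $(2,\infty)$. As $k$ is nonincreasing, the last expectation is at most
$$
\frac1{|K|}\int_{\R^d}g^s(x+Rz)\,k(|z|)\,dz\le J(\rho)\,M^c(g^s)(x),
$$
where $J(\rho):=d\int_0^2k(\tau)\tau^{d-1}\,d\tau$. By (\ref{marc}) with $r=p/s$,
$$
\Gr{p}\le p'\,(Cd)^{1/p}\left(\frac{(d+1)J(\rho)}{\E|Y_\rho|^\beta}\right)^{1/s}\E|Y_\rho|^\beta.
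$$
Since $d^{1/d}$ is bounded, it suffices to find a $\rho$ for which
\begin{equation}\label{goal}
J(\rho)\le C\sqrt d\;\E|Y_\rho|^\beta\qquad\text{and}\qquad\E|Y_\rho|^\beta\le(C\sqrt d)^{1/p}\lambda_d(\alpha).
\end{equation}
Note that $J(1/2)$ is a Beta integral. From (\ref{mu}) and $\Gamma(y+1/2)\le\sqrt y\,\Gamma(y)$ we get
\begin{equation}\label{ratio}
\frac{J(1/2)}{\mu(\beta)}=\frac{\sqrt\pi\,(\beta+d)}{d+\beta/2}\cdot\frac{\Gamma((\beta+d+2)/2)}{\Gamma((\beta+d+1)/2)}\le3\sqrt d.
\end{equation}

If $p\le d$, take $\rho=1/2$. The first inequality in (\ref{goal}) is (\ref{ratio}). With $\Psi=\Gamma'/\Gamma$, formula (\ref{mu}) shows that on $[1-d,1]$,
$$
-(\log\mu)'\le1+\frac{\Psi(d+1)-\Psi(1)}2\le\frac{3+\log d}2.
$$
Integrating from $\beta$ to $\alpha$ gives the second inequality.

If $p>d$, let $\rho$ attain the minimum in (\ref{acp2}). Among balls of a given radius, the average of $|y|^{-1}$ is largest on the centered one. Hence $\E|Y_\rho|^{-1}\le2d/(d-1)\le4$, and likewise $\mu(-1)\le4$. Since $|Y_\rho|\le1$, both $\E|Y_\rho|^\alpha$ and $\E|Y_\rho|^\beta$ are at least $1/3$, by (\ref{third}). H\"older's inequality now yields
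$$
\E|Y_\rho|^\beta\le\E|Y_\rho|^{\alpha-1/p}\le\left(\E|Y_\rho|^\alpha\right)^{1-1/p}\left(\E|Y_\rho|^{\alpha-1}\right)^{1/p}\le12^{1/p}\lambda_d(\alpha).
$$
It remains to show that $J(\rho)\le C\sqrt d$. Here $\beta\ge-1$, so $J(1/2)\le12\sqrt d$ by (\ref{ratio}). Using $k\le1$, or else rescaling $\tau$, we find
\begin{equation}\label{Jrho}
J(\rho)\le\min\left\{2^d,\ 12\sqrt d\,(4\rho(1-\rho))^{-d/2}\right\}.
\end{equation}
So we need $\rho$ to be close to $1/2$ when $d$ is large.

Put $\sigma^2=(1-\rho)^2+\rho^2$ and $H=(1-\rho)^2+\rho^2|U|^2$. Let $\varphi$ be the angle between $U$ and $v$, and let $U'$ be the projection of $U$ on $v^\perp$. Since $H\ge2\rho(1-\rho)|U|$ and $H\ge\sigma^2|U|^2$,
$$
|(1-\rho)v+\rho U|\,|(1-\rho)v-\rho U|\ge H\sin\varphi\ge\sigma^2|U'|^2.
$$
The variable $|U'|^2$ has the Beta distribution with parameters $(d-1)/2$ and $3/2$, so
$$
\E\log|U'|^2=\Psi\left(\frac{d-1}2\right)-\Psi\left(\frac{d+2}2\right)\ge-\frac2{d-1}-\frac2{d+1}\ge-\frac6d.
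$$
By the symmetry of $U$, $\E\log|Y_\rho|\ge\log\sigma-3/d$. Jensen's inequality and (\ref{acp2}) give
\begin{equation}\label{sigma}
2^{-\alpha/2}\ge\lambda_d(\alpha)\ge(\sigma e^{-3/d})^\alpha\ge2^{-\alpha/2}e^{-3\alpha/d}.
\end{equation}
Thus $4\rho(1-\rho)=2-2\sigma^2\ge2-e^{6/d}$. As $(2-e^{6/d})^{-d/2}$ is bounded for $d\ge20$, (\ref{Jrho}) gives $J(\rho)\le C\sqrt d$ for all $d$. This completes the proof of the upper bound.

For the lower bound, let $h(r)=-r^\alpha/\alpha$, or $h(r)=-\log r$ if $\alpha=0$, and set
$$
f_N(x):=\big(h(\max\{|x|,1\})-h(N)\big)^+,\qquad F:=Mf_N.
$$
Then $|Df_N|^p=|x|^{-d}$ on $1<|x|<N$ and $Df_N=0$ a.e. elsewhere, so $\|Df_N\|_p^p=|\mathbb S^{d-1}|\log N$. If $p\ne d$, Hardy's inequality states that
$$
\|DF\|_p\ge|\alpha|\left\|\frac{F-F_0}{|x|}\right\|_p,
$$
where $F_0=0$ if $p<d$, and $F_0=F(0)$ if $p>d$. Let $L\ge3$ and $L\le|x|\le N/L$. We claim that $|\alpha|\,|F(x)-F_0|\ge\lambda_L|x|^\alpha$, where $\lambda_L$ does not depend on $x$ or $N$, and tends to $\lambda_d(\alpha)$ as $L\to\infty$.

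If $p<d$, then $|\alpha|f_N(y)\ge\min\{|y|^\alpha,1\}-N^\alpha$. Averaging over the ball with diameter $[0,x]$ proves the claim with $\lambda_L=\E\min\{|Y_{1/2}|^\alpha,L^{-\alpha}\}-L^\alpha$. If $p>d$, then $F_0=f_N(0)$, and $\alpha(F_0-f_N(y))\ge|y|^\alpha-1$ for $|y|\le N$. Only balls of radius at most $|x|$ are needed for $F(x)$, and they lie in $B(0,N)$. By Theorem \ref{acp} and rotation invariance, the average of $|y|^\alpha$ over each of them is at least $\lambda_d(\alpha)|x|^\alpha$. So we can take $\lambda_L=\lambda_d(\alpha)-L^{-\alpha}$.

In both cases $\|DF\|_p^p\ge\lambda_L^p|\mathbb S^{d-1}|\log(N/L^2)$ for large $L$. Now let $N\to\infty$, and then $L\to\infty$.

Finally, let $p=d$. Then $F=\log N$ on $|x|=1$. On $|x|=N$ we have by scaling $F\le b_d:=M(\log^+(1/|\cdot|))(e_1)<\infty$. H\"older's inequality along rays gives, for large $N$,
$$
\|DF\|_d^d\ge|\mathbb S^{d-1}|(\log N-b_d)^d(\log N)^{1-d}.
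$$
Hence $\Gr{d}\ge1=\lambda_d(0)$.
\end{proof}

\begin{corollary}\label{crossing}
For euclidean balls and $d\ge2$, the following hold.

i) $\Gr{p}\ge1$ if $p\le d$, and $\Gr{p}<1$ if $p\ge d+6\log_2d+C$.

ii) If $d\to\infty$ and $d/p\to\theta\in[0,\infty)$, then $\Gr{p}\to2^{(\theta-1)/2}$.

iii) If $p$ is fixed and $a=1-1/p$, then
$$
\lim_{d\to\infty}\Gr{p}^{1/d}=2\left(\frac{a^a}{(1+a)^{1+a}}\right)^{1/2}.
$$
\end{corollary}

\begin{proof}
Since $|Y_{1/2}|\le1$, we have $\mu(\alpha)\ge1$ for $\alpha\le0$. If $p>d$, then $(p')^p\le4$, so (\ref{twosided}) and (\ref{acp2}) give $\Gr{p}^p\le Cd^3\,2^{-(p-d)/2}$. This proves i). In ii) the factor $p'(Cd^3)^{1/p}$ tends to $1$. Also $2^{\alpha/2}\lambda_d(\alpha)\to1$, by (\ref{sigma}) when $\alpha>0$, and by (\ref{mu}) and Stirling's formula when $\alpha\le0$ is bounded. For iii), apply Stirling's formula to (\ref{mu}) with $\beta+d=ad+1$.
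\end{proof}

\begin{remark}
Question 2 of \cite{ACP} asks, given $c\in(2^{-1/2},1)$, for an exponent $p_c$ beyond which $\|DMf\|_p\le c\|Df\|_p$. It exists by Theorem \ref{gradall}. By ii), the least such exponent is asymptotic to $d/\log_2(2c^2)$, so it cannot be chosen independently of $d$. The rate in iii) is the one in the lower bound of Grafakos and Montgomery-Smith \cite{GM} for the norm of $M$ on $L^p$.
\end{remark}

We finish with three problems in fixed dimension that our arguments leave open.

\vskip .2cm

{\bf Question A.} Is $\Gr{p}=\Op{1-d/p}$ for euclidean balls whenever $p>d$? This holds for $d=1$, by \cite{LMP}.

\vskip .2cm

{\bf Question B.} Does the euclidean norm minimize $\Op{1}$ in each dimension?

\vskip .2cm

{\bf Question C.} For $\ell_p$ balls with $1<p<2$, does (\ref{conj}) hold when $\omega(t)=t^\alpha$?

\end{document}
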